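\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{Proof}{\noindent{\bf Proof}: }{\hfill$\square$\medskip}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\nneg}{\mathrm{neg}}

\begin{document}
\title{Coloured U--turn alternating sign matrices, Demazure--Lusztig operators and Whittaker functions of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
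We colour the paths of a U--turn alternating sign matrix by residues modulo $N$. For every $N$ and every shape, the weighted enumeration of the coloured matrices is shown to be a sum of Demazure--Lusztig operators of the three--parameter affine Hecke algebra of type $C$, applied to a monomial. The case $N=1$ is the symplectic Tokuyama identity of Hamel and King. For $N=2n+2$ the enumeration splits according to a signed permutation, and the pieces are the values of the Iwahori Whittaker functions of the split groups of types $B_n$, $C_n$ and $D_n$. Other choices give the metaplectic spherical Whittaker functions of types $B_n$ and $C_n$ for covers of every degree.
\end{abstract}

\section{Introduction}

U--turn alternating sign matrices (UASMs) go back to Tsuchiya~\cite{Ts} and Kuperberg~\cite{Ku}. Hamel and King~\cite{HK} attached a set of such matrices, the $\mu$--UASMs, to each partition $\mu=\lambda+\delta$, where $\delta=(n,n-1,\ldots,1)$. They matched these with symplectic shifted tableaux, and so turned their symplectic analogue~\cite{HK02} of Tokuyama's identity~\cite{To} into a weighted enumeration \cite[Theorem~6.3]{HK}. In the normalisation used below it reads
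\begin{equation}
\sum_{UA}\wgt(UA)=x^\delta\prod_{\alpha>0}(1+tx^{-\alpha})\ sp_\lambda(x),
\label{I.1}
\end{equation}
where the product is over the positive roots of $sp(2n)$.

The right hand side is essentially a value of a spherical Whittaker function. As such it is a sum of finer objects, the Iwahori Whittaker functions, indexed by the group $W$ of signed permutations. In type $A$ the corresponding refinement of Tokuyama's identity was found by Brubaker, Buciumas, Bump and Gustafsson~\cite{BBBG}, using coloured paths in the manner of Borodin and Wheeler~\cite{BW}. Buciumas and Scrimshaw~\cite{BS} treated the degenerate case of Demazure atoms in types $B$ and $C$, and left the Iwahori Whittaker functions open. Zhong~\cite{Zh} obtained Demazure--Lusztig recursions for a different, stochastic, U--turn model. Lattice models for Iwahori Whittaker functions beyond type $A$ have been announced in~\cite{GW} and~\cite{FFG}, but to our knowledge have not appeared.

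A second line of work starts from Ivanov's proof~\cite{Iv} of (\ref{I.1}) by the Yang--Baxter equation. Gray~\cite{Gr} imposed congruence conditions modulo an odd integer on the U--turn model and proved functional equations for its partition function. He also related it to the metaplectic formula conjectured by Beineke, Brubaker and Frechette and proved by Friedberg and Zhang~\cite{FZ}. Gray's model is the closest predecessor of ours. There are also factorial extensions of (\ref{I.1}), see~\cite{MSW}, which we do not pursue.

Here we colour $\mu$--UASMs by residues modulo an arbitrary integer $N$, and give the U--turns weights that depend on two further parameters $a$ and $b$. Our main result, Theorem~\ref{main}, is
\begin{equation}
\sum_{CA}\wgt(CA)=\sum_{w\in W}T_w\,x^\mu .
\label{I.2}
\end{equation}
The first sum is over the coloured $\mu$--UASMs, and the $T_w$ are Demazure--Lusztig operators with three independent parameters $t,a,b$. For $N=1$ this gives (\ref{I.1}). For $N=2n+2$ and suitable $\mu$, each coloured matrix has a type $w\in W$, and
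\begin{equation}
\sum_{CA\ \mathrm{of\ type}\ w}\wgt(CA)=(\hbox{an explicit monomial})\times\phi_w(z;\varpi^{-\lambda}y),
\label{I.3}
\end{equation}
where $\phi_w$ is an Iwahori Whittaker function. Three choices of $(a,b)$ give all the values of these functions in types $B_n$, $C_n$ and $D_n$. The idea that one family of models should contain both the Iwahori and the metaplectic functions comes from the type $A$ duality of~\cite{Dual}.

The coloured matrices are defined in Section~2 and the operators in Section~3. In Section~4 we pass to square ice and derive functional equations. These are solved in Section~5 by letting the largest part of $\mu$ grow. Section~6 contains the specialisations.

\section{Coloured Alternating Sign Matrices}

Fix positive integers $n$ and $N$, a field $\K$ of characteristic zero, and non-zero elements $t,a,b$ of $\K$. We put $\tau=1+t$. Congruences are modulo $N$, and $[P]$ is $1$ or $0$ according as the statement $P$ is true or false. Fix also two functions $g,h:\Z/N\Z\to\K$ such that
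\begin{equation}
\begin{array}{lll}
g(0)=t,& g(r)g(-r)=-t\ \hbox{ if } r\not\equiv0,\\
h(0)=ab,& h(r)h(-r)=-ab\ \hbox{ if } 2r\not\equiv0,& h(N/2)=a\ \hbox{ if $N$ is even}.
\end{array}
\label{gh}
\end{equation}
Let $x_1,\ldots,x_n$ be indeterminates, and write $X_k=x_k^N$ and $z_k=X_k^{-1}$. Throughout, $\mu$ denotes a partition with $\mu_1>\cdots>\mu_n>0$, and $m=\mu_1$.

\begin{Definition}[\cite{HK}]
A $\mu$--UASM is a $2n\times m$ matrix $(u_{iq})$ such that, for all relevant $i$, $q$ and $k$,
\[
\begin{array}{ll}
({\rm UA1})\quad& u_{iq}\in\{-1,0,1\};\\
({\rm UA2})& \varepsilon_{iq}:=\sum_{p\geq q}u_{ip}\in\{0,1\};\\
({\rm UA3})& \sum_{j\geq i}u_{jq}\in\{0,1\};\\
({\rm UA4})& \varepsilon_{2k-1,1}+\varepsilon_{2k,1}=1;\\
({\rm UA5})& \sum_{j}u_{jq}=[\,q\hbox{ is a part of }\mu\,].
\end{array}
\]
\end{Definition}

Place the entries at the vertices of a square grid, with the rows numbered from the top. The vertical edge above $(i,q)$ is {\em occupied} if the sum in (UA3) is $1$. The horizontal edge to the left of $(i,q)$, for $1\le q\le m+1$, is occupied if $i$ is odd and $\varepsilon_{iq}=1$, or if $i$ is even and $\varepsilon_{iq}=0$. By (UA4) the left-most edges of rows $2k-1$ and $2k$ are both occupied or both vacant. We join them by the $k$th U--turn.

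The occupied edges form $n$ paths, which run downwards in the columns, leftwards in the odd rows and rightwards in the even rows. A path turns into a row at an entry $1$ and out of it at an entry $-1$. At an entry $0$ the paths go straight on, and if two of them meet there we speak of a {\em crossing}. The paths enter at the top of the columns $\mu_1,\ldots,\mu_n$, and one leaves at the right hand end of each even row. Every such family of edge-disjoint paths comes from exactly one $\mu$--UASM. This is the square ice correspondence of \cite[Section~5]{HK}. A {\em segment} is a maximal run of occupied edges in one row.

\begin{Definition}
A coloured $\mu$--UASM, $CA$, is a $\mu$--UASM together with a colour from $\{1,\ldots,N\}$ for each segment, subject to the condition
\[
({\rm C})\quad\hbox{a segment with an end at a non-zero entry in column $q$ has colour $\equiv q$.}
\]
The $k$th exit colour is the colour of the right-most segment of row $2k$.
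\end{Definition}

Thus a segment joining two non-zero entries must have length divisible by $N$. The matrix determines all the colours, except in those even rows that consist entirely of zeros. Under the bijection of \cite[Theorem~4.1]{HK}, the segments in the odd rows are the components of the unbarred ribbon strips of a shifted tableau, and those in the even rows record the diagonals missed by the barred strips. All that follows can therefore be read in terms of tableaux.

A crossing in column $q$ with a segment of colour $r$ has weight $g(r-q)$ in an odd row and $g(q-r)$ in an even row. Writing $x=x_k$ and $X=X_k$, the $k$th U--turn has weight
\begin{equation}
\kappa=\kappa(X)=\frac{(1+aX^{-1})(1+bX^{-1})}{1+tX^{-2}}
\end{equation}
if it is vacant. If it joins colour $r$ in row $2k-1$ to colour $r'$ in row $2k$, its weight is
\begin{equation}
\kappa_{rr'}=
\begin{cases}
[r+r'=N]\,h(r)+[r'=r]\,x^{2r}\bigl(1-\kappa+[2r>N](a+b)X^{-1}\bigr)&\hbox{if } r<N,\\
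[r'=N]\,t\kappa&\hbox{if } r=N.
\end{cases}
\label{kappa}
\end{equation}
Let $\nneg(CA)$ be the number of entries $-1$, and let $e_k=\sum_{q=1}^m(\varepsilon_{2k,q}-\varepsilon_{2k-1,q})$. We define
\begin{equation}
\wgt(CA)=\tau^{\nneg(CA)}\,x_1^{e_1}\cdots x_n^{e_n}\prod(\hbox{weights of all crossings and U--turns}),
\label{wgt}
\end{equation}
and we let $Z_\mu=Z_\mu(x_1,\ldots,x_n)$ be the sum of the weights of all coloured $\mu$--UASMs.

The simplest case is $a+b=0$, $ab=t$. Then a vacant U--turn has weight $1$, and an occupied one changes the colour $r$ to $-r$ and has weight $h(r)$. In general the weights are rational functions, and it is part of our result that $Z_\mu$ is a Laurent polynomial.

For example, let $n=2$, $N=3$ and $\mu=(5,4)$, and consider
\begin{equation}
\left[\begin{array}{rrrrr}
0&-1&0&0&1\\ 0&1&0&0&0\\ 0&0&0&1&0\\ 0&0&0&0&0
\end{array}\right].
\end{equation}
Each row has one segment, and their colours are $2,2,1,r'$, with $r'$ free. There are two crossings, both in column $4$. The weight is $\tau\,g(1)g(2)\,\kappa(X_1)\,x_1^{-1}x_2^{-4}$ multiplied by $x_2^2(1-\kappa(X_2))$, $h(1)$ or $0$, according as $r'=1$, $2$ or $3$.

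\section{Demazure--Lusztig Operators}

The group $W$ acts on $\F=\K(x_1,\ldots,x_n)$. Its generator $s_i$, for $i<n$, interchanges $x_i$ and $x_{i+1}$, while $s_n$ inverts $x_n$. The monomials $x^\nu$, with $\nu$ running over representatives of $(\Z/N\Z)^n$, form a basis of $\F$ over $\F_0=\K(X_1,\ldots,X_n)$. Put
\begin{gather}
c(U)=\frac{1+tU^{-1}}{1-U^{-1}},\qquad c_0(U)=\frac{(1+aU^{-1})(1+bU^{-1})}{1-U^{-2}},\\
C=\prod_{k}c_0(X_k)\prod_{j<k}c(X_j/X_k)\,c(X_jX_k).
\end{gather}
For $i<n$ let $c_i=c(X_i/X_{i+1})$ and $t_i=t$. Let $c_n=c_0(X_n)$ and $t_n=ab$. If $\bar c_i=s_i(c_i)$, then $c_i+\bar c_i=1-t_i$, and $C/c_i$ is fixed by $s_i$. Finally let $\pi_k=1+ab$ for even $k$ and $\pi_k=a+b$ for odd $k$.

With $d=\nu_i-\nu_{i+1}$, we define
\begin{equation}
\begin{aligned}
\theta_i\,x^\nu&=g(d)\,x^{s_i\nu}+\tau x^\nu\sum_{k<d/N}(X_{i+1}/X_i)^k\qquad(i<n),\\
\theta_n\,x^\nu&=h(\nu_n)\,x^{s_n\nu}+x^\nu\sum_{k<2\nu_n/N}\pi_kX_n^{-k}.
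\end{aligned}
\label{theta}
\end{equation}
Here $k$ runs over all integers below the stated bound, and the geometric series stand for rational functions. Replacing $\nu$ by $\nu+N\lambda$ multiplies $\theta_ix^\nu$ by $X^{s_i\lambda}$. Hence $\theta_i$ extends to an operator on $\F$ that is {\em semilinear}, in the sense that $\theta_i(ff')=s_i(f)\,\theta_i(f')$ for $f\in\F_0$. We set
\begin{equation}
T_i=c_i-1+\theta_i,\qquad \sigma_i=-c_i^{-1}\theta_i .
\label{Tdef}
\end{equation}
Adding $c_i-1$ to $\theta_i$ subtracts the sum over $k\le0$ from each series in (\ref{theta}), so that
\begin{equation}
\begin{aligned}
T_i\,x^\nu&=g(d)\,x^{s_i\nu}+\tau x^\nu\sideset{}{'}\sum_{0<k<d/N}(X_{i+1}/X_i)^k\qquad(i<n),\\
T_n\,x^\nu&=h(\nu_n)\,x^{s_n\nu}+x^\nu\sideset{}{'}\sum_{0<k<2\nu_n/N}\pi_kX_n^{-k}.
\end{aligned}
\label{T}
\end{equation}
The primed sum over $0<k<\xi$ is the ordinary sum if $\xi>0$, and means $-\sum_{\xi\le k\le0}$ if $\xi\le0$. In particular, for $i<n$,
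\begin{equation}
T_ix^\nu=-x^\nu\ \hbox{ if } d=0,\qquad
T_ix^\nu=g(d)x^{s_i\nu}-[d<0]\,\tau x^\nu\ \hbox{ if } 0<|d|<N.
\label{small}
\end{equation}

Operators of this kind are well known. The $\sigma_i$ are a form of the Chinta--Gunnells action, and versions of the $T_i$ occur in \cite{CGP,PP,SSV} and, with three parameters, in \cite{FL,St}.

\begin{Lemma}
Each $\sigma_i$ is an involution. For $f\in\F$, one has $T_if=-t_if$ if and only if $\sigma_i(f/C)=-f/C$.
\label{inv}
\end{Lemma}

\begin{Proof}
We have $(T_i+1)(T_i+t_i)=(\theta_i+c_i)(\theta_i-\bar c_i)=c_i\bar c_i(\sigma_i^2-1)$. This operator is $\F_0$--linear and commutes with $T_i$. For $i<n$ it vanishes on the basis $x^\nu$, $\nu\in\{1,\ldots,N\}^n$, by (\ref{small}). For $i=n$, write $x=x_n$. Then $T_n1=-1$, and
\[
\begin{array}{lll}
T_nx^r=h(r)x^{-r},& T_nx^{-r}=h(-r)x^r-(1+ab)x^{-r}&\hbox{if }0<2r<N,\\
T_nx^r=ax^{-r},& T_nx^{-r}=-bx^r-(1+ab)x^{-r}&\hbox{if }2r=N.
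\end{array}
\]
So the operator again vanishes on a basis, and $\sigma_i^2=1$. Finally $T_if=-t_if$ is equivalent to $\theta_if=\bar c_if$, hence to $\sigma_i(f/c_i)=-f/c_i$, and $C/c_i$ is fixed by $s_i$.
\end{Proof}

The U--turn weights were chosen to make the next statement true.

\begin{Lemma}
For $n=1$ and $m\geq1$ we have $Z_{(m)}=(1+T_1)x_1^m$.
\label{rankone}
\end{Lemma}

\begin{Proof}
Write $x=x_1$ and $m=r+lN$ with $1\le r\le N$. The single path either ignores the first row, or follows it for $kN$ steps with $1\le k\le l$, or follows it to the U--turn. Therefore
\[
Z_{(m)}=\kappa x^m\Bigl(1+\tau\sum_{k=1}^lX^{-2k}\Bigr)+x^{-m}\sum_{r'}\kappa_{rr'} .
\]
Since $\kappa\,(1+\tau\sum_{k\geq1}X^{-2k})=c_1$, the difference $Z_{(m)}-c_1x^m$ is $X^{-l}$ times a function independent of $l$. The same holds for $\theta_1x^m$, so we may take $l=0$. Both sides then equal $x^r+h(r)x^{-r}+[2r>N](a+b)x^{r-N}$ if $r<N$, and $X+a+b+abX^{-1}$ if $r=N$.
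\end{Proof}

\section{Square ice}

The aim of this section is to prove that $T_iZ_\mu=-t_iZ_\mu$ for all $i$. Within it, $z$ and $w$ denote indeterminates, and we put $p=-1/t$ and $z^*=p/z$.

Following the practice for metaplectic ice~\cite{BBB,Gr}, we give an occupied horizontal edge of colour $r$, lying immediately to the left of column $q$, the {\em charge} $j\in\{1,\ldots,N\}$ with $j\equiv r-q+1$. A vacant horizontal edge is labelled $o$. Let $V$ have a basis indexed by the labels $1<2<\cdots<N<o$. A vertical edge is labelled $s=1$ or $s=0$ according as it is occupied or not, and $(j|s)$ denotes a basis vector of $V\otimes\K^2$.

The vertices of the even and odd rows are described by operators $L(z)$ and $M(z)$, respectively, which send the incoming labels to the outgoing labels. With $2\le j\le N$ they are
\begin{equation}
\begin{array}{rcl@{\qquad}rcl}
\multicolumn{3}{c}{L(z)}&\multicolumn{3}{c}{M(z)}\\[2pt]
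(j|s)&\mapsto&g(1-j)^s(j-1|s)&(j-1|s)&\mapsto&g(j-1)^s(j|s)\\
(1|1)&\mapsto&tz(N|1)&(N|1)&\mapsto&tz(1|1)\\
(1|0)&\mapsto&z(N|0)+\tau z(o|1)&(N|0)&\mapsto&z(1|0)+\tau(o|1)\\
(o|1)&\mapsto&(N|0)+(o|1)&(o|1)&\mapsto&z(1|0)+(o|1)\\
(o|0)&\mapsto&(o|0)&(o|0)&\mapsto&(o|0).
\end{array}
\label{LM}
\end{equation}
These encode condition (C), the crossing weights and the factors $\tau$. They also supply a factor $z$ whenever the left edge of the vertex has charge $1$. Let $K(z)$ be the operator on $V$ which multiplies $o$ by $\kappa$ and sends $r$ to $r'$ with coefficient $x^{2N-r-r'}\kappa_{rr'}$. These coefficients depend only on $z=x^{-N}$.

On $V\otimes(\K^2)^{\otimes m}$ put $\LL(z)=L^{(m)}(z)\cdots L^{(1)}(z)$ and $\MM(z)=M^{(1)}(z)\cdots M^{(m)}(z)$, where the superscript indicates the column. For $j\le N$, let $B_j(z)$ be the operator on $(\K^2)^{\otimes m}$ obtained from $\LL(z)K(z)\MM(z)$ by taking input $o$ and output $j$ in $V$.

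\begin{Lemma}
Let $|\mu\rangle$ and $|\emptyset\rangle$ be the basis vectors whose occupied columns are the parts of $\mu$ and none, respectively. Then
\begin{equation}
Z_\mu=\sum_{j_1,\ldots,j_n=1}^N\ \prod_{k=1}^nx_k^{m-N+j_k}\ \langle\emptyset|B_{j_n}(z_n)\cdots B_{j_1}(z_1)|\mu\rangle .
\label{ZB}
\end{equation}
The weight of a coloured matrix with exit colours $r_1,\ldots,r_n$ lies in $x_1^{r_1}\cdots x_n^{r_n}\F_0$.
\label{gauge}
\end{Lemma}

\begin{Proof}
The number of occupied edges with $q\le m$ in rows $2k-1$ and $2k$ is $m-e_k$. Suppose a segment contains those with $q_1\le q\le q_2$, and let $j(q)$ be the charge that its colour has at $q$. Since $j(q+1)=j(q)-1+N[j(q)=1]$, we have
\[
x_k^{-(q_2-q_1+1)}=z_k^{f}\,x_k^{j(q_2+1)-j(q_1)},
\]
where $f$ counts the edges of charge $1$ among them. At an end formed by a non-zero entry, the relevant value $j(q_1)$ or $j(q_2+1)$ is $N$. At the U--turn it is the colour, and at the exit it is the charge $j_k\equiv r_k-m$. So $x_k^{e_k}$ is the product of the factors $z_k$ in (\ref{LM}), of $x_k^{m-N+j_k}$, and, if the U--turn is occupied, of $x_k^{2N-r-r'}$. Both assertions follow.
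\end{Proof}

Write $(i,j)$ for the basis vectors of $V\otimes V$. For $i,j\le N$ put $g_{ij}=g(i-j)$, $g_{oj}=1$ and $g_{jo}=-t$, and define
\begin{equation}
\begin{gathered}
H(i,j)=g_{ij}(j,i)-[i<j]\,\tau\,(i,j)\quad\hbox{for all labels } i\ne j,\\
H(j,j)=-(j,j)\quad\hbox{for } j\le N,\qquad H(o,o)=-t\,(o,o).
\end{gathered}
\end{equation}
Then $(H+1)(H+t)=0$. Let
\begin{equation}
R(z,w)=(w-z)H+\tau w .
\end{equation}
A subscript $1$ or $2$ on an operator indicates the factor of $V\otimes V$ on which it acts. The following Yang--Baxter equation is that of \cite{BBB,BBBG} in the present normalisation.

\begin{Lemma}
$R(z,w)L_2(w)L_1(z)=L_2(z)L_1(w)R(z,w)$, and the same holds for $\LL$.
\label{ybe}
\end{Lemma}

\begin{Proof}
The relation is immediate on $(o,o|0)$, on $(1,1|1)$, and on $(i,j|s)$ with $2\le i,j\le N$. The other inputs fall into the blocks tabulated below, where $2\le d\le N$. The outputs of a block are obtained from its inputs by replacing the charge $d$ by $d-1$ and the charge $1$ by $N$. The rows of all matrices are indexed by inputs. Put $\Delta=w-z$, $\chi=g(1-d)$ and $\bar\chi=g(d-1)$, so that $\chi\bar\chi=-t$, and let
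\[
P=\begin{pmatrix}\tau w&\Delta\bar\chi\\ \Delta\chi&\tau z\end{pmatrix},\quad
P'=\begin{pmatrix}\tau z&\Delta\bar\chi\\ \Delta\chi&\tau w\end{pmatrix},\quad
Q=\begin{pmatrix}\tau z&-t\Delta\\ \Delta&\tau w\end{pmatrix}.
\]
The matrix $A(z,w)$ of $L_2(w)L_1(z)$, and the matrices of $R(z,w)$ on the inputs and outputs, are
\[
\begin{array}{c|c|c|c}
\hbox{inputs}&A(z,w)&R_{\rm in}&R_{\rm out}\\ \hline
\begin{matrix}(d,1|1)\\(1,d|1)\end{matrix}&
\begin{pmatrix}t\chi w&0\\0&t\chi z\end{pmatrix}&P&P'\\ \hline
\begin{matrix}(d,1|0)\\(1,d|0)\\(d,o|1)\\(o,d|1)\end{matrix}&
\begin{pmatrix}w&0&\tau w&0\\0&z&0&\tau\chi z\\ \chi&0&\chi&0\\0&1&0&\chi\end{pmatrix}&P\oplus Q&P'\oplus Q\\ \hline
\begin{matrix}(1,o|0)\\(o,1|0)\\(o,o|1)\end{matrix}&
\begin{pmatrix}z&\tau z&\tau z\\0&w&\tau w\\1&1&1\end{pmatrix}&Q\oplus(w+tz)&Q\oplus(w+tz)\\ \hline
\begin{matrix}(1,o|1)\\(o,1|1)\\(1,1|0)\end{matrix}&
\begin{pmatrix}tz&0&tz\\ \tau w&tw&w\\ \tau zw&\tau tzw&zw\end{pmatrix}&Q\oplus(z+tw)&Q\oplus(z+tw)
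\end{array}
\]
In each block, multiplying out gives $A(z,w)R_{\rm out}=R_{\rm in}A(w,z)$. One needs only $\chi\bar\chi=-t$ and the identities
\[
\tau z+\Delta=\tau w-t\Delta=w+tz,\qquad \tau w-\Delta=\tau z+t\Delta=z+tw .
\]
The relation for $\LL$ follows one column at a time.
\end{Proof}

Next we express the odd rows and the U--turns in a form adapted to $R$. Let $E$ multiply $o$ by $1/t$ and fix the other basis vectors of $V$. Applying (\ref{LM}) to each of the five kinds of input $(\,\cdot\,|s)$ shows that $L(z^*)EM(z)=E\,(-t)^s$. Hence
\begin{equation}
\MM(z)=E^{-1}\LL(z^*)^{-1}E\,(-t)^{\mathcal N},
\label{inverse}
\end{equation}
where $\mathcal N$ counts the occupied columns.

Let $V'$ be spanned by the labels $1,\ldots,N-1$, and $V''$ by $N$ and $o$. Define $Y$ to be zero on $V''$, and on $V'$ by
\begin{equation}
Y(r)=[2r\le N](a+b)\,(r)-h(r)\,(N-r).
\end{equation}
By (\ref{gh}), $(Y-a)(Y-b)=0$ on $V'$. On that space (\ref{kappa}) says $K(z)=z^{-2}(1-\kappa+z(a+b-Y))$, and we have $(1+zY)(1+z(a+b-Y))=\kappa\,(1+tz^2)$. On $V''$ we have $K(z)E^{-1}=t\kappa$. It follows that on the whole of $V$
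\begin{equation}
K(z)E^{-1}=t\kappa\,k(z),\qquad\hbox{where}\quad k(z)=(1+z^*Y)(1+zY)^{-1}.
\label{Kk}
\end{equation}

\begin{Lemma}
Let $S=R(p,zw)$. Then $HY_2HY_2=Y_2HY_2H$, and
\begin{equation}
R(z,w)\,k_2(w)\,S\,k_2(z)=k_2(z)\,S\,k_2(w)\,R(z,w).
\label{RE}
\end{equation}
\label{refl}
\end{Lemma}

\begin{Proof}
Let $\Omega=HY_2HY_2-Y_2HY_2H$. The operator $HY_2H$ kills $V''\otimes V$ and preserves $V'\otimes V''$. The operator $Y_2$ preserves $V''\otimes V$ and kills $V'\otimes V''$. So $\Omega$ vanishes on these two spaces.

On $V'\otimes V'$ the quadratic relations give $H\Omega+\Omega H=-\tau\Omega$ and $Y_2\Omega+\Omega Y_2=(a+b)\Omega$. Thus the kernel of $\Omega$ there is stable under $H$ and $Y_2$. For $i\geq j$, the operator $H$ sends $(i,j)$ to $(j,i)$ times a non-zero factor depending only on $i-j$. For $j\geq N/2$, the operator $Y$ sends $(j)$ to $(N-j)$ times a non-zero factor depending only on $j$. Hence the vectors $(i,j)$ with $N>i\geq j\geq N/2$ generate $V'\otimes V'$ under $H$ and $Y_2$. Both terms of $\Omega$ send such a vector to $(N-i,N-j)$ times the same four factors, namely those of $H$ for $i-j$ and $i+j-N$, and those of $Y$ for $i$ and $j$. So $\Omega=0$.

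That (\ref{RE}) now follows is a result of Isaev and Ogievetsky~\cite{IO}. We include a verification. The operator $Y'=pHY_2H$ commutes with $Y_2$, and
\begin{equation}
HY_2=Y'(H+\tau),\qquad HY'=Y_2H-\tau Y',\qquad H^2=-\tau H-t .
\label{rels}
\end{equation}
Let $f\mapsto\tilde f$ interchange two new indeterminates $y$ and $y'$. Adjoin to $\K(z,w,y,y')$ an element $\varphi$ with $\varphi f=\tilde f\varphi$ and $\varphi^2=-(y+ty')(y'+ty)/(y-y')^2$. The elements $y$, $y'$ and $\widehat H=\varphi+\tau y'/(y-y')$ satisfy (\ref{rels}) in place of $Y_2$, $Y'$ and $H$. The algebra that they generate over $\K(z,w)$ is free over the polynomials in $y,y'$, with basis $1,\widehat H$, so it acts on $V\otimes V$. The denominators in (\ref{RE}) are cleared by the central element $(1+zy)(1+zy')(1+wy)(1+wy')$, which acts invertibly. It therefore suffices to prove (\ref{RE}) with
\[
R=(w-z)\varphi+\tau\frac{wy-zy'}{y-y'},\qquad S=(zw-p)\varphi+\tau\frac{zwy-py'}{y-y'},
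\]
and with $k_2(z)$ replaced by its multiple $(z+py)/(1+zy)$, and likewise for $w$.

Write the left hand side as $f_1+f_2\varphi$. The anti-automorphism that fixes $\varphi$ and all functions shows that the right hand side is $f_1+\tilde f_2\varphi$. The polynomial identity
\begin{multline*}
(zw-p)(wy-zy')(w+py)(1+wy')-(w-z)(zwy'-py)(w+py')(1+wy)\\
=w(w^2-p)(y-y')(1+zy')(z+py)
\end{multline*}
gives
\[
f_2=\tau w(w^2-p)\frac{(z+py)(z+py')}{(1+wy)(1+wy')} .
\]
This is symmetric in $y$ and $y'$, as required.
\end{Proof}

\begin{Proposition}
$T_iZ_\mu=-t_iZ_\mu$ for $i=1,\ldots,n$.
\label{fe}
\end{Proposition}

\begin{Proof}
Exactly one path enters the last two rows. So $Z_\mu$ is a combination of the functions $Z_{(q)}(x_n)=(1+T_n)x_n^q$ with coefficients free of $x_n$. As $(T_n+ab)(T_n+1)=0$, this settles the case $i=n$.

For $i<n$ we use Sklyanin's argument~\cite{Sk}. Put $U(z)=\LL(z)k(z)\LL(z^*)^{-1}$. Since $S$ is a multiple of $R(w^*,z)$, Lemma~\ref{ybe} gives $\LL_2(w^*)^{-1}S\,\LL_2(z)=\LL_1(z)\,S\,\LL_1(w^*)^{-1}$. Therefore
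\[
U_2(w)\,S\,U_2(z)=\LL_2(w)\LL_1(z)\ k_2(w)Sk_2(z)\ \bigl(\LL_2(z^*)\LL_1(w^*)\bigr)^{-1}.
\]
Now $R(z,w)$ is a multiple of $R(w^*,z^*)$. By Lemmas~\ref{ybe} and~\ref{refl} it passes through the three factors on the right in turn, and
\begin{equation}
R(z,w)\,U_2(w)\,S\,U_2(z)=U_2(z)\,S\,U_2(w)\,R(z,w).
\label{RU}
\end{equation}
Apply this to $(o,o)$, and keep the components $(j,j')$ with $j,j'\le N$. This projection commutes with $R$. The only entry of $S$ that contributes is the one from $(o,j)$ to $(j,o)$, which equals $zw-p$ and may be cancelled. By (\ref{inverse}) and (\ref{Kk}), $B_j(z)=\kappa\,U_{jo}(z)(-t)^{\mathcal N}$, where $U_{jo}$ is the entry of $U$ from $o$ to $j$. This entry lowers $\mathcal N$ by one, so the extra factors are the same on both sides. We obtain
\[
R(z,w)\sum_{j,j'}(j,j')\otimes B_{j'}(w)B_j(z)=(w+tz)\sum_{j,j'}(j,j')\otimes B_{j'}(z)B_j(w).
\]

Take $z=z_i$ and $w=z_{i+1}$, and identify $(j,j')$ with $x_i^{m-N+j}x_{i+1}^{m-N+j'}$. By (\ref{ZB}), $Z_\mu$ becomes a vector $Z(z,w)$, and the last equation, with $z$ and $w$ interchanged, gives $R(w,z)Z(w,z)=(z+tw)Z(z,w)$. By (\ref{small}), $T_i$ acts on these monomials as $H$. With $\beta=c_i-1=\tau z/(w-z)$ we have $H-\beta=-R(w,z)/(w-z)$. Semilinearity then yields
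\[
T_iZ_\mu=(H-\beta)Z(w,z)+\beta Z(z,w)=\frac{\tau z-(z+tw)}{w-z}\,Z_\mu=-tZ_\mu .
\]
\end{Proof}

\section{The identity}

Functional equations alone do not determine $Z_\mu$. The missing information is contained in its dependence on $\mu_1$.

\begin{Theorem}
Let $n,N\geq1$, let $t,a,b$ be non-zero, and let $g,h$ satisfy (\ref{gh}). Then $s_i\mapsto\sigma_i$ extends to an action $w\mapsto\sigma_w$ of $W$, and the product $T_w$ of the $T_i$ along a reduced word depends only on $w$. For every partition $\mu$ with $n$ distinct positive parts,
\begin{equation}
\sum_{CA}\wgt(CA)\ =\ C\sum_{w\in W}\sgn(w)\,\sigma_w\,x^\mu\ =\ \sum_{w\in W}T_w\,x^\mu,
\label{mainid}
\end{equation}
where the first sum is over all coloured $\mu$--UASMs.
\label{main}
\end{Theorem}

\begin{Proof}
Put $F_\mu=Z_\mu/C$. By Proposition~\ref{fe} and Lemma~\ref{inv}, $\sigma_iF_\mu=-F_\mu$ for all $i$. We first show by induction on $n$ that
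\begin{equation}
F_\mu=\sum_{w\in W}\sgn(w)\,\sigma_wx^\mu,
\label{F}
\end{equation}
where for the moment $\sigma_w$ is the product along one particular word for $w$, independent of $\mu$. For $n=1$ this is Lemma~\ref{rankone}. Let $n\geq2$, and put $\mu'=(\mu_2,\ldots,\mu_n)$ and $\mu(l)=(\mu_1+lN,\mu_2,\ldots,\mu_n)$ for $l\geq0$.

\medskip\noindent{\em Dependence on $l$.}
In a $\mu(l)$--UASM, let $\mu_2<q\le\mu_1+lN$. By (UA5), $\sum_i\varepsilon_{iq}=1$, so $\varepsilon_{iq}=1$ for exactly one row $i=i(q)$. Suppose that $q$ is not the last column. If $i(q+1)=i(q)$, then column $q$ is zero and contains no vertical path. Otherwise its non-zero entries are a $1$ in row $i(q)$ and a $-1$ in row $i(q+1)$, and (UA3) forces $i(q+1)<i(q)$.

Take as the state at $q$ the index $i(q)$ together with the charges of the occupied edges immediately to the left of column $q$. Assign to the column its factors $\tau$ and $g$, and also $x_k$ if $i(q)=2k$, or $x_k^{-1}$ if $i(q)=2k-1$. The resulting transfer matrix $\Lambda$ is independent of $q$, and is block triangular with respect to $i(q)$. Each diagonal block is $x_k^{\pm1}$ times the cyclic shift of the charges. So the diagonal blocks of $\Lambda^N$ are the $2n$ distinct scalars $X_k^{\pm1}$, and $\Lambda^N$ is diagonalisable with these eigenvalues. Now $Z_{\mu(l)}$ is a fixed linear function of $\Lambda^{lN}$. Hence there are unique $Z^\xi\in\F$ such that
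\begin{equation}
Z_{\mu(l)}=\sum_{\xi\in\{X_1^{\pm1},\ldots,X_n^{\pm1}\}}\xi^{\,l}\,Z^\xi\qquad\hbox{for all } l\geq0 .
\label{exp}
\end{equation}
Put $F^\xi=Z^\xi/C$. By uniqueness and semilinearity,
\begin{equation}
\sigma_iF^\xi=-F^{s_i(\xi)} .
\label{perm}
\end{equation}
Thus any one of the $2n$ terms determines the others.

\medskip\noindent{\em The term $\xi=X_n$.}
Work with Laurent series in $x_n^{-1}$ over $\K(x_1,\ldots,x_{n-1})$. By (\ref{exp}), $Z^{X_n}$ is the limit of $X_n^{-l}Z_{\mu(l)}$ as $l\to\infty$. Let $A_l(j)$ be the total weight of the first $2n-2$ rows when the remaining path leaves them in column $\mu_1+lN-j$. By Lemma~\ref{rankone},
\[
X_n^{-l}Z_{\mu(l)}=\sum_{0\le j<\mu_1+lN}A_l(j)\ X_n^{-l}(1+T_n)x_n^{\mu_1+lN-j}.
\]
By (\ref{T}), the $j$th term has degree at most $\mu_1-j$ in $x_n$, whatever the value of $l$. The limit may therefore be taken term by term. By (\ref{Tdef}), the factor multiplying $A_l(j)$ is $c_nx_n^{\mu_1-j}+X_n^{-2l}\theta_nx_n^{\mu_1-j}$, which tends to $c_nx_n^{\mu_1-j}$.

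Fix $j$, and let $l$ be so large that $\mu_1+lN-j>\mu_2$. Then $i(q)>2n-2$ precisely for $\mu_2<q\le\mu_1+lN-j$. In particular $\varepsilon_{i,\mu_2+1}=0$ for $i\le2n-2$. So the first $2n-2$ rows and the first $\mu_2$ columns form a coloured $\mu'$--UASM. Call its exit colours $r_1,\ldots,r_{n-1}$. Since $i(q)$ is weakly decreasing, the rest of these rows is described by integers
\[
\mu_1+lN=q_0\geq q_1\geq\cdots\geq q_{2n-2}=\mu_1+lN-j,
\]
where $i(q)=i$ for $q_i<q\le q_{i-1}$. To the right of column $\mu_2$, the only occupied vertical edge just below row $i$ is in column $q_i$. With $e=q_{i-1}-q_i$, this part of row $i$ contributes as follows:
\begin{equation}
\begin{array}{l|cc}
&e=0&e>0\\ \hline
i=2k-1&1&[e\equiv0]\ \tau x_k^{-e}\\
i=2k&g(q_{i-1}-r_k)&[e\equiv q_{i-1}-r_k]\ \tau x_k^{e}
\end{array}
\label{tail}
\end{equation}
Indeed, an odd row with $e>0$ contains a new segment of length $e$. In an even row, the segment of colour $r_k$ arriving from the left either crosses column $q_{i-1}$ or ends in column $q_i$. It follows that $A_l(j)=A(j)$ is independent of $l$ for large $l$.

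To form $\sum_jA(j)x_n^{\mu_1-j}$, attach a factor $x_n^{-e}$ to each row. Row $2k-1$ does not change the residue of the column, and summing over its $e$ gives $c(X_kX_n)$. For row $2k$, compare (\ref{tail}) with the following form of (\ref{theta}):
\[
\theta_k\,x_k^qx_{k+1}^r=x_k^rx_{k+1}^q\Bigl(g(q-r)+\tau\sum_{e>0,\ e\equiv q-r}(x_k/x_{k+1})^e\Bigr).
\]
The operators $\theta_{k+1},\ldots,\theta_{n-1}$, applied afterwards, turn any function of $X_{k+1}$ into the same function of $X_n$. By Lemma~\ref{gauge}, the exponents in the weight of the $\mu'$--UASM are congruent to its exit colours. So the even rows together act as $\theta_{n-1}\cdots\theta_1$, and
\begin{equation}
Z^{X_n}=c_n\prod_{k<n}c(X_kX_n)\ \theta_{n-1}\cdots\theta_1\bigl(x_1^{\mu_1}Z_{\mu'}(x_2,\ldots,x_n)\bigr).
\label{lead}
\end{equation}

\medskip\noindent{\em The inductive step.}
We have $\theta_{n-1}\cdots\theta_1=(-1)^{n-1}\prod_{k<n}c(X_k/X_n)\,\sigma_{n-1}\cdots\sigma_1$. Dividing (\ref{lead}) by $C$ therefore gives
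\[
F^{X_n}=(-1)^{n-1}\sigma_{n-1}\cdots\sigma_1\bigl(x_1^{\mu_1}F_{\mu'}(x_2,\ldots,x_n)\bigr).
\]
By (\ref{perm}), $F^{X_1}=x_1^{\mu_1}F_{\mu'}(x_2,\ldots,x_n)$ and $F_\mu=\sum_u\sgn(u)\sigma_uF^{X_1}$. Here $u$ runs over the $2n$ final subwords of $s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1$, including the empty one. These represent the left cosets of $\langle s_2,\ldots,s_n\rangle$. Since $\sigma_2,\ldots,\sigma_n$ commute with multiplication by $x_1^{\mu_1}$, the induction hypothesis gives (\ref{F}).

\medskip\noindent{\em The action of $W$.}
Substitute (\ref{F}) into $\sigma_iF_{\mu+N\lambda}=-F_{\mu+N\lambda}$, where $\lambda$ is any partition with at most $n$ parts. The maps $\lambda\mapsto X^{w\lambda}$ are distinct characters of a monoid, and so are linearly independent. Hence $\sigma_i\sigma_wx^\mu=\sigma_{s_iw}x^\mu$. The $x^\mu$ span $\F$ over $\F_0$, so $\sigma_i\sigma_w=\sigma_{s_iw}$ for all $i$ and $w$. Thus $w\mapsto\sigma_w$ is an action.

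The twisted group algebra $\F_0\rtimes W$ now acts on $\F$, and $T_i$ is the image of
\begin{equation}
c_i(1-s_i)-1 .
\label{DL}
\end{equation}
Up to scalars these are the usual Demazure--Lusztig elements, which satisfy the braid relations; see \cite{Lu} or \cite[Section~4.3]{Ma}. The last step is also standard. In $\F_0\rtimes W$, the sum $\sum_wT_w$ has the right factor $1+T_i=c_i(1-s_i)$ for every $i$. So it equals $f\sum_w\sgn(w)w$ for some $f\in\F_0$. The longest element $w_0$ occurs only in $T_{w_0}$, where its coefficient is $\sgn(w_0)C$. Hence $f=C$, which completes the proof of (\ref{mainid}).
\end{Proof}

\section{Weighted Enumeration}

We begin with $N=1$, $a+b=0$ and $ab=t$. Every $\mu$--UASM has exactly one colouring, and $\sigma_i=s_i$. Each crossing and each occupied U--turn has weight $t$. Let $\mathrm{cr}(UA)$ be their total number. Weyl's character formula turns Theorem~\ref{main} into (\ref{I.1}), that is,

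\begin{Corollary}[Hamel and King]
For $\mu=\lambda+\delta$,
\begin{equation}
\sum_{UA}t^{\mathrm{cr}(UA)}(1+t)^{\nneg(UA)}x_1^{e_1}\cdots x_n^{e_n}
=x^\delta\prod_{\alpha>0}(1+tx^{-\alpha})\ sp_\lambda(x).
\end{equation}
\end{Corollary}

To reach the form printed in \cite[Theorem~6.3]{HK}, replace $x_k$ by $t/x_{n+1-k}$ and multiply by $t^{|\lambda|}$. The statistics used there satisfy $\mathrm{ssi}+\mathrm{bar}=|\lambda|+\mathrm{cr}+\sum_ke_k$, because the occupied U--turns and the occupied vertical edges just above the even rows number $n(n+1)/2$ in all.

\medskip
Next we take enough colours to tell the paths apart. Let $N=2n+2$. Choose $\gamma$ and $\eta$ with $\gamma^2=-t$ and $\eta^2=-ab$, and put $g(r)=\gamma$ for $r\not\equiv0$ and $h(r)=\eta$ for $2r\not\equiv0$. Suppose that
\begin{equation}
\mu=N\nu-y\delta
\label{mu}
\end{equation}
with $y\in W$ and $\nu\in\Z^n$. If $b=1$ we also allow $\nu\in(\Z+\frac12)^n$. In either case $z^\nu$ means $x^{-N\nu}$.

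The $2n$ residues $\pm\mu_k$ are then distinct. In a coloured matrix of non-zero weight, each path keeps its colour up to sign. So the vector of exit colours is congruent to $N\nu+w\delta$ for a unique $w\in W$, which we call the {\em type} of the matrix. With $\gamma_i=\gamma$ for $i<n$ and $\gamma_n=\eta$, define
\begin{equation}
\TT_if=\gamma_i^{-1}\bigl((\bar c_i-1)f+c_i\,s_i(f)\bigr).
\end{equation}
These involve only the ordinary action of $W$. Up to scalars they arise from (\ref{DL}) by inverting the $X_k$ and then applying the anti-automorphism that fixes $\F_0$ and sends $s_i$ to $-s_i$. So they are invertible and satisfy the braid relations.

\begin{Theorem}
For all non-zero $t,a,b$, all $\mu$ of the form (\ref{mu}) and all $w\in W$,
\begin{equation}
\sum_{CA\ \mathrm{of\ type}\ w}\wgt(CA)=\gamma^{n(n-1)}\eta^n\,x^{w\delta}\ \TT_w\TT_y^{-1}z^\nu .
\end{equation}
\label{refined}
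\end{Theorem}

\begin{Proof}
By Lemma~\ref{gauge}, the left hand side is $x^{w\delta}f_w$ with $f_w\in z^\nu\F_0$. The $\theta_i$ are semilinear with respect to such coefficients in the half-integral case as well. This is clear for $i<n$. For $i=n$ it holds because $b=1$ makes $\pi_k$ constant and gives $h$ the period $N/2$.

Let $\ell(s_iw)>\ell(w)$. As $N>2n$, (\ref{T}) gives
\[
T_ix^{w\delta}=\gamma_ix^{s_iw\delta},\qquad T_ix^{s_iw\delta}=\gamma_ix^{w\delta}-(1+t_i)x^{s_iw\delta}.
\]
The coefficient of $x^{w\delta}$ in $T_iZ_\mu=-t_iZ_\mu$ is therefore
\[
\gamma_i\,s_i(f_{s_iw})+(c_i-1)\bigl(f_w-s_i(f_w)\bigr)=-t_if_w .
\]
Applying $s_i$ and using $c_i+\bar c_i=1-t_i$, we find $f_{s_iw}=\TT_if_w$. Hence $f_w=\TT_w\TT_y^{-1}f_y$.

For type $y$, the $k$th exit colour is congruent to $-\mu_k$. The path from column $\mu_1$ must then leave in row $2$ with its colour reversed. So it passes through the first U--turn and fills both rows, while the other paths go straight down. The same argument applies to each later pair of rows. There is thus a single matrix of type $y$. It has $n(n-1)$ crossings and weight $\gamma^{n(n-1)}\eta^nx^{-\mu}$, so that $f_y=\gamma^{n(n-1)}\eta^nz^\nu$.
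\end{Proof}

To interpret this, let $G$ be a split semisimple group over a non-archimedean local field, with uniformiser $\varpi$ and residue field of order $v^{-1}$. Let $\Phi$ be the root system of its dual group, with Weyl group $W_\Phi$ and Weyl vector $\rho$. Let $\phi_w(z;\,\cdot\,)$, for $w\in W_\Phi$, be the standard Iwahori Whittaker functions, normalised as in~\cite{BBBG}. We quote the following from \cite[Section~3]{BBBG}, in particular Proposition~3.6 and Corollary~3.9.

The $\phi_w$ are determined by their values at the elements $\varpi^{-\lambda}y$, with $\lambda$ a weight of the dual group and $y\in W_\Phi$. These values vanish unless $\lambda$ is {\em $y$--almost dominant}, which means that $\langle\lambda,\alpha^\vee\rangle\geq-[y^{-1}\alpha<0]$ for every simple root $\alpha$. In that case
\begin{equation}
\phi_w(z;\varpi^{-\lambda}y)=v^{\ell(y)}\,\mathfrak T_w\mathfrak T_y^{-1}z^\lambda,\qquad
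\mathfrak T_{s_\alpha}f=\frac{(1-v)f-(1-vz^{-\alpha})s_\alpha(f)}{z^\alpha-1}.
\label{BBBG}
\end{equation}

\begin{Corollary}
Let $\Phi$ be $B_n$, $C_n$ or $D_n$ in its standard coordinates. Put $N=2n+2$, $t=-v^{-1}$, $\gamma=-v^{-1/2}$ and
\[
(a,b,\eta)=(t,1,\gamma)\ \hbox{ for } B_n,\qquad(\gamma,-\gamma,\gamma)\ \hbox{ for } C_n,\qquad(-1,1,1)\ \hbox{ for } D_n .
\]
Let $w,y\in W_\Phi$ and let $\lambda$ be $y$--almost dominant. Let $\mu$ be $N(\lambda+\rho)-y\delta$ with its last coordinate replaced by its absolute value. Then, summing over coloured $\mu$--UASMs,
\begin{equation}
\sum_{CA\ \mathrm{of\ type}\ w}\wgt(CA)=\gamma^{|\Phi^+|}\,v^{-(\ell(w)+\ell(y))/2}\,x^{w\delta}z^\rho\ \phi_w(z;\varpi^{-\lambda}y),
\end{equation}
where $\ell$ is the length in $W_\Phi$.
\label{iwahori}
\end{Corollary}

\begin{Proof}
Put $\nu=\lambda+\rho$. It is half-integral only in types $B_n$ and $D_n$, where $b=1$. For a simple root $\alpha$ we have $0<|\langle y\delta,\alpha^\vee\rangle|<N$. So almost dominance says exactly that $N\nu-y\delta$ is strictly dominant for $\Phi$. Moreover, whenever $c_i=(1+tz^\alpha)/(1-z^\alpha)$ for a simple root $\alpha$, direct substitution gives
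\begin{equation}
\TT_i=v^{-1/2}\,z^\rho\,\mathfrak T_{s_\alpha}\,z^{-\rho}.
\label{conj}
\end{equation}
In types $B_n$ and $C_n$ this applies to every $i$, and the result follows from Theorem~\ref{refined} and (\ref{BBBG}).

In type $D_n$ we have $c_n=1$ and $\TT_n=s_n$, so that $\TT_{s_nu}=s_n\TT_u$ for all $u\in W$. The operator $s_n\TT_{n-1}s_n$ satisfies (\ref{conj}) for the remaining simple root, for which $z^\alpha=z_{n-1}z_n$. If $u^{-1}\alpha>0$, then $s_{n-1}$ lengthens $s_nu$ in $W$, and so $\TT_{s_\alpha u}=s_n\TT_{n-1}s_n\TT_u$. Hence $\TT_w$ and $\TT_y$ are the products of the operators (\ref{conj}) along reduced words in $W_\Phi$. The last coordinate of $N\nu-y\delta$ is not zero, since it is not divisible by $N/2$. If it is negative, apply Theorem~\ref{refined} to $(s_n\nu,s_ny)$ in place of $(\nu,y)$. This changes neither the definition of type nor $\TT_y^{-1}z^\nu$.
\end{Proof}

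For example, let $\Phi=C_1$, $y=1$ and $\lambda=1$, so that $N=4$ and $\mu=(7)$. The matrix that uses the U--turn has weight $\gamma x^{-7}=\gamma xz\cdot z$. The other two have total weight $x^7+\tau x^{-1}=-v^{-1}x^{-1}z\cdot\bigl((1-v)z^{-1}-vz^{-3}\bigr)$. The final factors are $z$ and $\mathfrak T_{s_1}z$, as they should be.

Theorem~\ref{refined} places no relation on $t$, $a$ and $b$. It therefore also covers unequal parameters, of the kind that arise for quasi-split groups~\cite{FFG}. We have not worked out the $p$--adic normalisation in that case.

\medskip
Finally, let $\Phi$ be $C_n$ or $B_n$ with $n\geq2$, the coroot system of $Spin(2n+1)$ or $Sp(2n)$, respectively. Let $M\geq1$. Put $Q(\alpha)=1$ or $2$ according as $\alpha\in\Phi$ is short or long, and $M_\alpha=M/\gcd(M,Q(\alpha))$. Let $\mathsf g:\Z/M\Z\to\K$ satisfy $\mathsf g(0)=-v$ and $\mathsf g(r)\mathsf g(-r)=v$ for $r\ne0$. After conjugation by $e^\rho$, the metaplectic Demazure--Lusztig operators of \cite{CGP,PP} are
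\begin{equation}
\mathbf T_\alpha\,e^\nu=\mathsf g(Q(\alpha)d)\,e^{s_\alpha\nu}+(1-v)\sideset{}{'}\sum_{0<k<d/M_\alpha}e^{\nu-kM_\alpha\alpha},\qquad d=\langle\nu,\alpha^\vee\rangle .
\label{met}
\end{equation}
Suppose that the order $v^{-1}$ of the residue field is $1$ modulo $2M$, and that $\mathsf g(r)$ is $v$ times the $r$th Gauss sum. Patnaik and Pusk\'as~\cite{PP} prove that the spherical Whittaker function of the $M$--fold cover, evaluated at a dominant $\lambda$, is then $e^{-\rho}\sum_w\mathbf T_we^{\lambda+\rho}$ up to a power of $v$.

\begin{Corollary}
Put $t=-v$. Write $e^\nu=x^\nu$ in type $C_n$ and $e^\nu=x^{2\nu}$ in type $B_n$, and define $\mu$ by $x^\mu=e^{\lambda+\rho}$. Then $Z_\mu=\sum_w\mathbf T_we^{\lambda+\rho}$ for every $M$, with the following parameters:
\[
\begin{array}{cc|cccc}
\Phi&M&N&g(r)&h(r)&(a,b)\\ \hline
C_n&\hbox{odd}&M&\mathsf g(r)&\mathsf g(2r)&(\sqrt v,-\sqrt v)\\
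C_n&\hbox{even}&M&\mathsf g(r)&\mathsf g(2r)&(t,1)\\
B_n&\hbox{odd}&2M&\mathsf g(r)\ (r\hbox{ even}),\ \sqrt v\ (r\hbox{ odd})&\mathsf g(r)&(t,1)\\
B_n&\hbox{even}&M&\mathsf g(r)&\mathsf g(r)&(\mathsf g(M/2),-\mathsf g(M/2))
\end{array}
\]
\end{Corollary}

\begin{Proof}
Each line satisfies (\ref{gh}). In the first and last lines $\pi_k=(1-v)[k\hbox{ even}]$, and in the other two $\pi_k=1-v$ for all $k$. With these values (\ref{T}) coincides with (\ref{met}) on every $e^\nu$. Now apply Theorem~\ref{main}.
\end{Proof}

The first line is the setting of \cite{FZ,Gr}, and we claim no novelty for it. For the second, \cite{FZ} contains a formula in terms of crystal graphs. The case $M=2$ of the last line is the subject of~\cite{BBCG}; see also~\cite{MSW}.

\end{document}
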